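# Reducible covers and unirational Hurwitz spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Attaching a section to a cover of $\mathbb P^1$ of degree $d-1$ gives a nodal cover of degree $d$. We show that linear systems on complete intersections can smooth such covers in a dense set of directions, and so carry unirationality from one Hurwitz space to another. We deduce that $\mathcal H_{13,9}$, $\mathcal H_{13,8}$ and $\mathcal H_{15,8}$ are unirational, as is $\mathcal H_{g,7}$ for $14\le g\le 19$ and for $g=22$.

## Introduction

The Hurwitz space $\mathcal H_{g,d}$ of simply branched covers of $\mathbb P^1$ of genus $g$ and degree $d$ is unirational for $d\le5$, and Geiß [G1] settled many cases with $d=6$. For $d=7,8,9$ the largest genera for which unirationality is established in the literature are $13$, $14$ and $12$ respectively [KT1, V, S].

Schreyer and Tanturri [ST] proved that $\mathcal H_{12,8}$ is unirational and that $\mathcal W^1_{13,9}$ is uniruled. They asked whether $14$ and $12$ are the largest unirational genera in degrees $8$ and $9$ [ST, Question 4]. The answer to both parts is negative.

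**Theorem** (Theorems 5.2 and 5.3). *$\mathcal H_{15,8}$ and $\mathcal H_{13,9}$ are unirational.*

The same method closes the gap left in degree $8$ and goes considerably further in degree $7$.

**Theorem** (Theorems 3.1 and 4.2). *$\mathcal H_{13,8}$ is unirational, and so is $\mathcal H_{g,7}$ for $14\le g\le19$ and for $g=22$.*

Thus $\mathcal H_{g,7}$ is unirational for all $g\le19$, and $\mathcal H_{g,8}$ for all $g\le15$. The $7$-gonal locus in $\mathcal M_{22}$ and the Brill–Noether divisor of $\mathcal M_{15}$ are unirational as well. We do not claim that the list is complete. In particular, our method does not reach $(g,d)=(20,7)$, $(21,7)$, $(16,8)$ or $(14,9)$.

We start from a unirational boundary stratum of codimension $3$ or $4$, whose curves are unions of a cover of degree $d-1$ and a section. We place these curves on complete intersection surfaces and let them move in linear systems. Dominance then becomes a first order question at the nodes.

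Bruno and Verra [BV] used linear systems on canonical surfaces and a unirational boundary divisor to prove that $\mathcal M_{15}$ is rationally connected; our argument is a relative of theirs. Lemma 2.1 is a form of Hartshorne's linear equivalence of generalized divisors [H], and the marked points of Section 1 are obtained by developing liaison arguments from [V, G1, KT1, KT2]. We use no computer calculation beyond those in the works cited.

Section 1 recalls the known cases and adds marked points to some of them. Section 2 contains the key result, the Smoothing Theorem 2.3, and the test curves used to check its hypotheses. We apply it in Sections 3 and 4. In Section 5 we contract the section to a triple point and treat $\mathcal H_{15,8}$ and $\mathcal H_{13,9}$.

**Notation.** We work over $\mathbb C$, with an affine coordinate $t$ on $\mathbb P^1$. For a cover $\pi:C\to\mathbb P^1$ put $A=\pi^*\mathcal O(1)$ and $\omega_\pi=\omega_C(2A)$. For a general effective divisor $D$ put
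$$\mathcal E(C,D)=\ker\big(\mathrm{tr}:\pi_*\omega_\pi(-D)\to\mathcal O\big).$$
This bundle has rank $d-1$ and degree $g+d-1-\deg D$. We write $(a_1,\dots,a_r)$ for $V=\bigoplus\mathcal O(a_i)$, with exponents for repetitions. On $\mathbb P(V)=\operatorname{Proj}\operatorname{Sym}V$, with tautological class $H$, a *quadric of type $b$* is a section of $2H-bA$. Its coefficient of $x_ix_j$ is a polynomial in $t$ of degree at most $a_i+a_j-b$. The polar form of a quadric $Q$ is $Q(x,y)$.

## 1. Hurwitz spaces with marked points

The following table shows the earlier results in degrees $7$, $8$ and $9$; see also the survey in [ST, §1].

| $d$ | genera in the literature | this paper |
|---|---|---|
| 7 | $\le12$ [G2], $13$ [KT1] | $14,\dots,19,\ 22$ |
| 8 | $\le8$ (see [ST]), $9$ [DS], $10$ [KT1], $11$ [CR], $12$ [ST], $14$ [V] | $13,\ 15$ |
| 9 | $\le9$ (see [ST]), $12$ [S] | $13$ |

Let $\mathcal H_{g,d,n}$ be the irreducible space of covers with $n$ ordered marked points. As in [ST], it makes no difference to unirationality whether we consider covers or pencils.

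**Proposition 1.1.** *$\mathcal H_{g,6,n}$ is unirational for*
$$(g,n)=(10,5),(12,6),(13,3),(14,4),(15,5),(16,4),(19,4).$$
*So are $\mathcal H_{13,7,4}$, $\mathcal H_{11,8,3}$ and $\mathcal H_{11,7,4}$.*

*Proof. Degree 6.* By [G1, Table 1 and §4], a dominant family of covers $C\subset\mathbb P^1\times\mathbb P^2$ is obtained as follows. Take $C'$ in a certain unirational family of curves of genus $g'$ and bidegree $(3,e')$, and link it by general forms of bidegrees $(a_1,3)$ and $(a_2,3)$. Riemann–Roch gives a lower bound $h$ for $h^0(\mathcal I_{C'}(a_1,3))$.

| $g$ | 10 | 12 | 13 | 14 | 15 | 16 | 19 |
|---|---|---|---|---|---|---|---|
| $a_1,a_2$ | 3,3 | 3,3 | 3,4 | 4,4 | 4,4 | 4,4 | 5,5 |
| $g',e'$ | 4,9 | 3,8 | 4,10 | 5,12 | 6,12 | 4,11 | 7,15 |
| $h$ | 7 | 9 | 4 | 6 | 7 | 8 | 6 |

Only two forms of bidegree $(a_1,3)$ vanish on $C\cup C'$, and only one if $g=13$. Hence $n$ general points of $C$ impose independent conditions on the forms of either bidegree through $C'$. We may therefore choose the points first, freely in $\mathbb P^1\times\mathbb P^2$, and the forms afterwards. For $g=10$ this is the argument of [ST].

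*The case $(13,7,4)$.* By [KT1, §3], $\mathcal H_{13,7}$ is unirational, and $K_C-A$ embeds the general $C$ in $\mathbb P^6$ with degree $17$. Five quadrics link $C$ to a general curve $E$ of genus $10$ and degree $15$, and $C\cup E$ is nodal. Liaison gives
$$(\mathcal I_E/\mathcal I_{C\cup E})(2)=A,\qquad(\mathcal I_C/\mathcal I_{C\cup E})(2)=\omega_E(-1).$$
So seven quadrics cut out $E$. Likewise six quadrics cut out $C$ and three points of $E$, which avoid $C$ for a general link. In particular, for each $p\in C$ there is a unique quadric $Q_p\supset C$ singular at $p$.

The $Q_p$ span all six quadrics. Otherwise five of the quadrics define a scheme singular along $C$. Since $2\cdot17>2^5$, this scheme contains a surface through $C$. The sixth quadric cuts the reduced curve $C$ on that surface, which is impossible as $17$ is odd.

For $n\le3$ let $\mathcal L_n$ be the space of links with $n$ marked nodes $p_i$ whose quadrics $Q_{p_i}$ are independent. A link is a hyperplane of quadrics containing the $Q_{p_i}$, so $\mathcal L_n$ is birationally a projective bundle over the space of $(C;p_i)$.

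Now mark a further general point $y\in C$. The six quadrics through $E\cup y$ generate $\mathcal I_E$ at the $p_i$, and a link is again a hyperplane containing $n$ prescribed quadrics. So $\mathcal L_n$ with the extra point is birationally a projective bundle over $\{(E;p_i)\}\times\mathbb P^6$. Hence unirationality passes from $\mathcal H_{13,7,n}$ to $\{(E;p_i)\}$, and from there to $\mathcal H_{13,7,n+1}$.

*The case $(11,8,3)$.* The space $\mathcal H_{11,8}$ is unirational [CR]. The system $|K_C-A|$ embeds the general $C$ in $\mathbb P^3$ with degree $12$. By the maximal rank theorem [La], $C$ lies on no quartic and on six independent quintics, which are therefore all integral.

Given $n\le2$ points $p_i\in C$, at least a pencil of these quintics $S$ are singular at the $p_i$. The tuples $(C,p_i,S,x)$ with $x\in S$ thus form, birationally, a projective bundle over $\{(C,p_i)\}\times\mathbb P^3$. The sequence
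$$0\to\mathcal O_S\to\mathcal O_S(C)\to A\to0$$
shows that $C$ moves in a net on $S$. Every member $C'$ contains the $p_i$, because $\mathcal O_S(C)$ is not invertible there. Choosing $C'\ni x$ is a linear condition. So if $\mathcal H_{11,8,n}$ is unirational, we get a unirational family of $(C';p_i,x)$. It dominates $\mathcal H_{11,8,n+1}$, as one sees by specializing to $C'=C$.

*The case $(11,7,4)$.* A general curve of genus $11$ lies on a unique polarized K3 surface $(S,H)$ of genus $11$, which is general [M2]. The same holds for a general irreducible one-nodal curve of arithmetic genus $11$ [B].

Start with a general $(B,A;x,y,p_2,p_3,p_4)\in\mathcal H_{10,6,5}$ and glue $x$ to $y$. This gives $\nu:B\to S$ with a node at a point $p_1$. Define the Lazarsfeld–Mukai bundle $E$ by $E^*=\ker(H^0(A)\otimes\mathcal O_S\to\nu_*A)$. It is stable, with Mukai vector $(2,H,5)$, and $h^0(E)=7$, $h^0(E\otimes\mathcal I_{p_1})=5$.

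Such bundles on $S$ form an irreducible surface [M1], so the triples $(S,E,p_1)$ have $23$ moduli. The tuple $(B,A,x,y)$ has $29$ moduli and is recovered from a pencil in $H^0(E\otimes\mathcal I_{p_1})$. Hence $(S,E,p_1)$ is general and $\nu(B)$ moves in a $6$-dimensional family when it is fixed. It follows that $(S,E,p_1,\dots,p_4)$ is general.

The general pair in $\mathcal W^1_{11,7}$ comes from a pencil $\langle s,s'\rangle\subset H^0(E)$, the curve being $s\wedge s'=0$. For fixed $s$, passing through four general points of this curve imposes four independent linear conditions on $s'$. Choosing $s$ and then $s'$ parametrizes $\mathcal H_{11,7,4}$. ∎

## 2. Linear systems and the Smoothing Theorem

### 2.1. Moving a curve

We want to move a curve on the zero scheme of some equations without knowing that this scheme is everywhere a surface. The Koszul complex makes this possible.

Let $P$ be smooth and projective of dimension $n$, and let $C\subset P$ be a reduced curve. Let $\mathcal N$ be a sum of $n-2$ line bundles and $F\in H^0(\mathcal I_C\otimes\mathcal N)$. Denote by $T$ the zero scheme of $F$ and by $\mathbb K$ its Koszul complex, and put
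$$\mathcal M=\omega_C\otimes\omega_P^{-1}\otimes\det\mathcal N^{-1}.$$

**Lemma 2.1.** *Assume $H^{i+1}(\wedge^i\mathcal N^*)=0$ for all $i\ge0$. Every $\eta\in H^0(\mathcal M)$ gives a flat family of curves $C_\varepsilon\subset P$ over a Zariski neighbourhood of $0\in\mathbb A^1$, with central fibre $C$. Where $T$ is a smooth surface, its normal vector field is $\pm\eta\in\mathcal M=N_{C/T}$. The construction works for families of $(C,F,\eta)$ over an affine base.*

*Proof.* Let $\iota:\mathcal J\to\mathbb K$ be the kernel of $\mathbb K\to\mathcal O_C$. Put $\Delta=\det\mathcal N^*[n-2]$ and $\mathcal L=R\mathcal Hom(\mathcal J,\Delta)$. Since $\mathcal Hom(\mathbb K,\Delta)=\mathbb K$ and $R\mathcal Hom(\mathcal O_C,\Delta)=\mathcal M[-1]$, there is a triangle
$$\mathbb K\to\mathcal L\to\mathcal M.\tag{1}$$
By hypothesis $\mathbb H^1(\mathbb K)=0$, so $\eta$ lifts to a morphism $\mathcal J\to\Delta$. Compose it with the multiplication $\mathbb K\otimes\mathcal J\to\mathcal J$ and take the adjoint $s:\mathcal J\to\mathbb K$.

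At $\varepsilon=0$ the cone of $\iota+\varepsilon s$ is $\mathcal O_C$. Near $\varepsilon=0$ it is therefore a sheaf, flat over the base and locally generated by one element. So it is a line bundle on a flat family of subschemes $C_\varepsilon$. Where $T$ is a surface, $s$ is a section of $\mathcal Hom(\mathcal I_{C/T},\mathcal O_T)=\mathcal O_T(C)$ lifting $\eta$, and $C_\varepsilon$ is the usual pencil. ∎

We will count moduli as follows.

**Lemma 2.2.** *Let $B$ be a connected manifold, and let $\Phi$ be a holomorphic map from a neighbourhood of $B\times0$ in $B\times\mathbb C$ to an analytic space $\mathcal D$. Let $\tau:\mathcal D\to\mathbb C^k$ satisfy $\tau\Phi(b,0)=0$. Suppose that $\Phi(\cdot,0)$ has generic rank $m$, and that $\partial_\varepsilon\tau\Phi(\cdot,0)$ has generic rank $k$ on its general fibres. Then $\Phi$ has generic rank at least $m+k$.*

*Proof.* The map $b\mapsto(\Phi(b,\varepsilon),\varepsilon^{-1}\tau\Phi(b,\varepsilon))$ has generic rank $m+k$ at $\varepsilon=0$. For small $\varepsilon\ne0$ its rank is at least as large, and it factors through $\Phi$. ∎

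### 2.2. Attaching a section

Let $C_1\to\mathbb P^1$ be a general cover of genus $g_1$ and degree $d-1$. Choose general points $p_1,\dots,p_k$, over $t_1,\dots,t_k$, and a general effective divisor $D$. Attach a copy $\sigma$ of the base at the $p_i$. The nodal cover $C_0=C_1\cup\sigma$ has degree $d$ and genus $g=g_1+k-1$.

Suppose that all summands of $\mathcal E=\mathcal E(C_1,D)$ have degree at least $k-1$. Then
$$0\to\mathcal E\to\mathcal E(C_0,D)\to\mathcal O(k)\to0$$
splits. Let $w$ be a splitting. As a differential, it has simple poles at the $p_i$ on $C_1$, and it equals $dt/\delta$ on $\sigma$, where $\delta=\prod(t-t_i)$.

Let $V'\subset\mathcal E$ be a subbundle of rank $4$ and put $V=V'\oplus\mathcal O(k)$. We obtain a map $C_0\to\mathbb P(V)$ with $H=\omega_\pi(-D)$. It is an embedding whenever $V'$ embeds $C_1$.

A quadric of type $b$ through $C_0$ has the form $F=w\ell+q$, where $\ell\in H^0(V'(k-b))$ vanishes at the $p_i$. We call $\ell$ the *linear part* of $F$. Conversely, such an $\ell$ is a linear part exactly when $w\ell$ vanishes in
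$$M_b=\operatorname{coker}\big(H^0(S^2V'(-b))\to H^0(C_1,2H-bA)\big).$$

Three linear parts form a $3\times4$ matrix. Let $R(t)$ be the vector of its signed maximal minors. Regard $p_i$ as the functional $x\mapsto(x/dt)(p_i)$ on $V'$. Then $R(t_i)$ is a multiple of $p_i$, and we define $u\in\mathbb C^k$ by
$$R(t_i)=u_i\,\delta'(t_i)\,p_i.\tag{2}$$

**Theorem 2.3** (Smoothing Theorem). *Fix the splitting type of $V'$, with positive summands, and integers $b_1,b_2,b_3$ with $b_1+b_2+b_3=\deg V$. Assume that:*

1. *$\mathcal H_{g_1,d-1,k+\deg D}$ is unirational;*
2. *general choices of $V'$ and $w$ embed $C_0$;*
3. *$u$ fills a dense subset of $\mathbb C^k$ as these general choices and the quadrics $F_1,F_2,F_3\supset C_0$ of types $b_1,b_2,b_3$ vary.*

*Then $\mathcal H_{g,d}$ is unirational.*

*Proof.* The choices of $V'\to\mathcal E$, of $w$ and of the $F_a$ are successively linear. So all the data are parametrized by a unirational variety.

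The condition on the $b_a$ gives $\omega_P\otimes\det\mathcal N=H-2A$, and hence $\mathcal M=\mathcal O(D)$. The bundles $\mathcal N^*$ and $\wedge^2\mathcal N^*$ are acyclic, and $H^4(\wedge^3\mathcal N^*)=H^1(V(-2))^*=0$. Apply Lemma 2.1 to a variable multiple $\eta$ of the canonical section of $\mathcal O(D)$. We get a unirational family of covers $C_\varepsilon\to\mathbb P^1$.

For general choices all $u_i\ne0$, so $T$ is a smooth surface at the nodes. By adjunction, the normal field along $\sigma$ is $cR/\delta$ in the coordinates $x/w$, for a constant $c\ne0$.

At the $i$-th node choose a function $\xi$ with $\xi=0$ on $\sigma$ and $\xi=t-t_i$ on $C_1$. To first order the node deforms as $\xi(t-t_i-\xi)=\varepsilon v_i$, where $v_i$ is the residue of the $\xi$-component of the normal field. On $C_1$ we have $x/w=-\delta'(t_i)\,p_i(x)\,\xi+\cdots$. Therefore $v_i=-cu_i/\delta'(t_i)$, and the general $C_\varepsilon$ is smooth.

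Let $\Phi$ send a cover to its branch divisor, and let $\tau$ record the discriminants of the $k$ pairs of branch points near the $t_i$. The curves $C_0$ give rank $m=2g_1+2(d-1)-2+k$. By Lemma 2.2 the family has rank $m+k=2g+2d-2$. So it dominates the space of branch divisors, and hence the irreducible space $\mathcal H_{g,d}$. ∎

### 2.3. Test curves

A *comb* is a connected nodal curve over $\mathbb P^1$ consisting of sections and of disjoint contracted smooth rational curves. Combs are limits of smooth covers. Indeed, near a contracted component the curve is $t\prod(\lambda-\lambda_i)=0$. Adding $\varepsilon$ times a general polynomial in $\lambda$ of the same degree smooths it over a disc, and we leave the cover unchanged outside the disc.

For each comb below, $h^0(\omega_\pi(-mA))$ takes its minimal value $g-(m-2)(d-1)$ for the largest $m$ for which it is nonzero. It is then minimal for smaller $m\ge2$ too. So these sections extend to the smoothings, and the smoothings have balanced $\mathcal E$. In particular, the number of quadrics through the comb bounds the number through a general cover.

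We also use two ways of joining points $y,y'$ of a cover by a rational curve $\Lambda$.

* A *chord*: $y,y'$ lie in one fibre, $\Lambda$ is contracted, and $\Lambda$ carries a new point of $D$.
* A *bridge*, used only for $m=3$: $y,y'$ lie in different fibres and $\Lambda$ maps isomorphically to $\mathbb P^1$.

In both cases $\omega_\pi(-D-mA)$ has degree $-1$ on $\Lambda$. Twist it by $-\Lambda$ in a smoothing with smooth total space. The result is the old line bundle on the old curve and has degree $1$ on $\Lambda$. So the sections are unchanged, and $\Lambda$ maps onto the line $\langle y,y'\rangle$.

A chord raises $g$ and $\deg D$ by one, and a bridge raises $g$ and $d$ by one. By varying the ratio of the two smoothing parameters, a bridge can be made any smooth $(1,1)$-curve through $y,y'$ in $\mathbb P^1\times\langle y,y'\rangle$. It specializes to the line placed in the fibre of either end point, together with a constant section.

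Finally, let $\Gamma=\{\gamma_1,\dots,\gamma_6\}\subset\mathbb P^4$ be in general position, normalized by $\sum\gamma_i=0$. A quadric through $\Gamma$ is a symmetric matrix $c_{ij}=Q(\gamma_i,\gamma_j)$ with zero diagonal and zero row sums. The nine *cross entries* $c_{ij}$, $i\le3<j$, are coordinates on this space. The rational normal quartics through $\Gamma$ are the curves $\lambda\mapsto\sum\gamma_i/(\lambda-\lambda_i)$, and $Q$ contains such a curve exactly when
$$\sum_{j\ne i}c_{ij}/(\lambda_i-\lambda_j)=0\quad\text{for all }i.\tag{3}$$
If the $\lambda_i$ collide in pairs along a perfect matching, these conditions become $c_{ij}=0$ for the three matched pairs.

Let $Z_1,Z_2,Z_3$ be general such quartics. Let $W_1$ be the space of quadrics through $Z_2\cup Z_3$, and define $W_2,W_3$ similarly. Specializing to three disjoint matchings of $\{1,2,3\}$ with $\{4,5,6\}$ shows that
$$H^0(\mathcal I_\Gamma(2))=W_1\oplus W_2\oplus W_3,\qquad\dim W_j=3.$$
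Consequently, the quadrics $F(t)\supset\Gamma$ which are linear in $t$ and satisfy $F(t_j)\supset Z_j$ are
$$F=\sum(t-t_j)Q_j,\qquad Q_j\in W_j.\tag{4}$$

## 3. Covers of degree seven

**Theorem 3.1.** *$\mathcal H_{g,7}$ is unirational for $15\le g\le19$ and for $g=22$.*

We apply the Smoothing Theorem with the following data. Its first hypothesis holds by Proposition 1.1.

| $g$ | $k$ | $g_1$ | $\deg D$ | $\mathcal E$ | $V'$ | $b_1,b_2,b_3$ |
|---|---|---|---|---|---|---|
| 15, 16 | 3 | 13, 14 | 0, 1 | $(4^3,3^2)$ | $(4^3,3)$ | 6,6,6 |
| 17, 18 | 4 | 14, 15 | 0, 1 | $(4^4,3)$ | $(4^4)$ | 7,7,6 |
| 19 | 4 | 16 | 0 | $(5,4^4)$ | $(5,4^3)$ | 7,7,7 |
| 22 | 4 | 19 | 0 | $(5^4,4)$ | $(5^4)$ | 8,8,8 |

We write $w_1$ for a coordinate of $\mathcal E$ complementary to $V'$.

### 3.1. Quadrics through the hexagonal curve

**Proposition 3.2.** *For $g\ne19$, the bundle $\mathcal E$ is as listed and a general $V'$ embeds $C_1$. Moreover:*

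1. *$M_8=0$ for $g=22$, and $M_6=0$ for $15\le g\le18$;*
2. *$\dim M_7=g-16$ for $g=17,18$, and multiplication by $w_1$ maps $H^0(V'(-4))$ onto $M_7$.*

*Proof.* By Riemann–Roch we must show that $C_1\subset\mathbb P(V')$ lies on:

* no quadric of type $8$ for $g=22$;
* $1,0,3,2$ quadrics of type $6$ for $g=15,16,17,18$ respectively;
* no quadric of type $7$ for $g=17,18$.

In the last two cases we must also show that $C_1\subset\mathbb P(\mathcal E)$ lies on $3$, respectively $2$, quadrics of type $7$.

*The case $g=22$.* Take six sections and six contracted curves $Z_j$, over points $s_j$, with $Z_j$ meeting every section except the $j$-th. Then
$$H^0(\omega_\pi(-5A))=\Big\{v\in\mathbb C^6:\sum v_i=\sum s_iv_i=0\Big\}.$$
In $\mathbb P^1\times\mathbb P^3$ the sections are constant and give six points in linearly general position. Each $Z_j$ is a general twisted cubic through five of them.

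In the $4$-dimensional space of quadrics through the six points, those containing $Z_j$ form a $2$-dimensional subspace $\Lambda_j$. For general $Z_j$ it is transversal to any given $2$-dimensional subspace. To see this, note that $Z_j$ has two moduli. A quadric through the six points contains only finitely many such cubics, except for five cones, which contain a $1$-dimensional family.

Imposing the conditions $F(s_j)\in\Lambda_j$ two at a time therefore turns $\mathcal O(2)^4$ successively into $\mathcal O(1)^4$, $\mathcal O^4$ and $\mathcal O(-1)^4$. The last bundle has no sections.

*The case $g=17$.* Take six sections, joined by $Z_1,Z_2,Z_3$ over $s_1,s_2,s_3$. Over $\infty$, join sections $1,2,3$ by one contracted curve and sections $4,5,6$ by another. The four sections of $\omega_\pi(-4A)$ project the configuration of §2.3 from $\theta=\gamma_1+\gamma_2+\gamma_3$. The two curves over $\infty$ become skew trisecant lines.

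The quadrics through $\Gamma$ singular at $\theta$ form a $4$-dimensional space $J$. They are those whose cross entries have zero row and column sums. For a matching of $\{1,2,3\}$ with $\{4,5,6\}$, the only element of $J$ vanishing on it is the difference of the two permutation matrices disjoint from it. These differences span $J$. Hence each $Z_j$ lies on a single $G_j\in J$, so it projects isomorphically, and the $G_j$ are independent.

Quadrics of type $b$ are polynomials $F(t)\in J$ of degree at most $8-b$ with $F(s_j)\in\mathbb CG_j$. There are none for $b=7$ and three for $b=6$.

On $\mathbb P(\mathcal E)$, a quadric of type $7$ is $\sum(t-s_j)Q_j$ as in (4), with $\sum Q_j\in J$ and $\sum s_jQ_j(\theta)=0$. Now $Q(\theta)$ is minus the sum of the cross entries of $Q$. Specialize to three disjoint matchings and take for $\sum Q_j$ the difference of two of their matrices. This shows that the last condition is nontrivial, so there are three such quadrics.

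*The case $g=15$.* In the previous comb, replace the curve joining sections $4,5,6$ by a node between sections $4$ and $5$. The same four coordinates now span $V'=(4^3,3)$ and embed the comb; the coordinates of degree $4$ are those vanishing at $\gamma_6$. A quadric of type $6$ is determined by its coefficient of $t^2$, which lies in $\langle G_1,G_2,G_3\rangle$ and is singular at $\gamma_6$. The quadrics singular at $\gamma_6$ form a $2$-dimensional subspace of $J$, not contained in the span of three general $G_j$. So there is one solution.

*The cases $g=16,18$.* Add a general chord to a general curve $C_1$ of the cases $g=15,17$. A nonzero quadric cannot contain all chords of a spanning set of points. So each nonzero count above drops by one. ∎

### 3.2. The genera 15, 16 and 22

Here $M_b=0$, so every $\ell$ vanishing at the $p_i$ is a linear part.

For $g=22$, let $x_1,\dots,x_4$ be the basis of $H^0(V'(-5))$ dual to the $p_i$, and take $\ell_a=\sum_ic_{ai}(t-t_i)x_i$. Then $u$ is the vector of signed maximal minors of $(c_{ai})$, which is arbitrary.

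For $g=15,16$, let $x_1,x_2,x_3$ be the basis of $H^0(V'(-4))$ dual to the $p_i$. Take $\ell_1,\ell_2$ as before, and let $\ell_3$ be the coordinate of degree $3$, adjusted to vanish at the $p_i$. Again $u$ is arbitrary.

### 3.3. The genera 17 and 18

Let $x_1,\dots,x_4$ be dual to the $p_i$. Identify $\sum c_i(t-t_i)x_i$ with $c=\sum c_ie_i\in\mathbb C^4$. The linear parts of type $7$ form the kernel of
$$\mu:\mathbb C^4\to M_7,\qquad e_i\mapsto[w(t-t_i)x_i].$$
Choose two of them, $c$ and $c'$. Since $M_6=0$, the third linear part can be any $m(t)\in\mathbb C^4$ of degree at most one. Writing bars for classes in $\mathbb C^4/\langle c,c'\rangle$, we have
$$u_i=\det(c,c',m(t_i),e_i)=\bar m(t_i)\wedge\bar e_i.$$
We must show that the linear map $\bar m\mapsto u$ between $4$-dimensional spaces is injective.

For $g=17$, the numbers $\mu(e_i)$ are all zero or all nonzero, by symmetry in the $p_i$. In either case general $c,c'$ make the $\bar e_i$ four general points of $\mathbb P^1$. No curve of bidegree $(1,1)$ contains the four points $(t_i,\bar e_i)$, so the map is injective.

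For $g=18$ it suffices to prove injectivity with $\mu(e_i)\in M_7=\mathbb C^2$ in place of $\bar e_i$. Specialize $p_1,p_2$ to two points of one general fibre. The space $H^0(C_1,H-4A+\sum p_i)$ keeps dimension $5$, and $w$, modulo $V'$ and scalars, tends to a section with poles only at $p_1,p_2$.

The section $(t-t_1)w$ is now regular. It vanishes at the other four points of the fibre, but not on the whole fibre. Any four points of the fibre are independent in $\mathbb P^3$, because the monodromy group is $S_6$. So $(t-t_1)w$ is a nonzero multiple of $w_1$ modulo $V'$.

If we also move $p_3,p_4$ into this fibre, then $\mu(e_i)$ tends to $[w_1x_i]$. These classes span $M_7$ by Proposition 3.2, so by monodromy any two are independent. Hence for $t_1=t_2$ and general $p_3,p_4$, any two of the $\mu(e_i)$ are independent. Now $u_1=u_2=0$ gives $\bar m=(t-t_1)m_0$, and $u_3=u_4=0$ gives $m_0=0$. Injectivity is an open condition, so it holds for general $p_i$.

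### 3.4. Genus 19

Here there are only three quadrics, and we vary $V'$ instead. Let $y$ be the coordinate of degree $5$ on $\mathbb P(\mathcal E)$, so that $\{y=0\}=\mathbb P^1\times\mathbb P^3$. Choosing $V'$ means projecting from a section $\mathbb P^1\times\Pi$. For general $\Pi\in\mathbb P^3$ this section misses the surface swept out by the chords in the fibres, so $V'$ embeds $C_1$.

**Lemma 3.3.** *We have $\mathcal E=(5,4^4)$. Let $t_0$ and $\Pi$ be general, and let $F$ be a quadric of type $7$ through $C_1\subset\mathbb P(\mathcal E)$. If $F|_{y=0}$ is singular along $\mathbb P^1\times\Pi$ and $\partial_yF(t_0,\Pi)=0$, then $F=0$.*

*Proof.* Take six sections, joined by four quartics over $s_1,\dots,s_4$, and glue sections $5$ and $6$ over $\infty$. Then $H^0(\omega_\pi(-5A))$ is spanned by the linear form $y$ vanishing at $\gamma_1,\dots,\gamma_4$. This gives the splitting type.

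Let $a,b$ range over $1,\dots,4$. A quadric of type $7$ through the comb is determined by linear polynomials $c_{ab}(t)$ and quadratic polynomials $c_{a5}(t)$. For $\Pi=\sum\Pi_a\gamma_a$, the hypotheses say that $\sum_a\Pi_ac_{a5}(t_0)=0$ and that $\tilde c_{ab}=\Pi_a\Pi_bc_{ab}$ satisfies
$$\tilde c_{12}=\tilde c_{34},\quad\tilde c_{13}=\tilde c_{24},\quad\tilde c_{14}=\tilde c_{23},\quad\tilde c_{12}+\tilde c_{13}+\tilde c_{14}=0.$$

In (3) put $\lambda_5=0$ and $\lambda_6=\infty$, and give the other $\lambda_a$ widely different sizes, in an order $\prec_j$. In the limit,
$$c_{a5}(s_j)=-\sum_{b\prec_ja}c_{ab}(s_j).$$
Use the orders $1234$, $1234$, $1324$, $2413$. The vector with entries $\zeta_a=c_{a5}+\sum_{b<a}c_{ab}$ is then $(t-s_1)(t-s_2)$ times a constant vector. Its values at $s_3$ and $s_4$ are respectively
$$c_{23}(e_3-e_2)\quad\text{and}\quad c_{12}(e_2-e_1)+c_{14}(e_4-e_1)+c_{34}(e_4-e_3).$$
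So $c_{12}=c_{34}=-c_{14}$ at $s_4$. Since $\Pi_1\Pi_2\ne\Pi_3\Pi_4$, all $c_{ab}(s_4)$ vanish. Hence $\zeta=0$, $c_{23}=0$, and $\tilde c_{12}=-\tilde c_{13}=\alpha(t-s_4)$ for some constant $\alpha$. Finally
$$0=\sum\Pi_ac_{a5}(t_0)=\alpha(t_0-s_4)(\Pi_2^{-1}-\Pi_3^{-1}),$$
so $F=0$. ∎

There are at least nine quadrics of type $7$, and the lemma imposes nine conditions, so these conditions are independent. It follows that $\dim M_7=2$ and that
$$U=\{\ell\in H^0(V'(-3)):[w_1\ell]=0\}$$
has dimension $7$. An element of $U$ is freely determined by its restriction to $y=0$ and its coefficient of $y$ at $t_0$.

Replace $w$ by $w+\kappa w_1$ and let $\kappa\to\infty$. The linear parts tend to the elements of $U$ vanishing at the four $p_i$. By (2), $\sum u_ip_i$ is the third divided difference of $R$ at $t_1,\dots,t_4$.

Now let the $p_i$ tend to four distinct points of the fibre over $t_0$. The three linear parts become $(t-t_0)(x_a+m_a(t)y)$, where $x_1,x_2,x_3$ are the coordinates of degree $4$ of $V'$. So $R=(t-t_0)^3R_1$ with $y(R_1)\ne0$, and $\sum u_ip_i=R_1(t_0)$ modulo $\Pi$.

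Thus, in the fibre $\mathbb P^4$ of $\mathbb P(\mathcal E)$, the point $\sum u_ip_i$ is the intersection of $\langle p_1,\dots,p_4\rangle$ with a line $L_\Pi$. This line meets $\{y=0\}$ transversally at $\Pi$, and it does not depend on which four of the six points we chose.

The lines $L_\Pi$ fill $\mathbb P^4$. The Jacobian of this family has degree $3$ along a line, so the general line has at most three focal points.

On the other hand, the general line meets the fifteen hyperplanes spanned by four of the six points in at least four distinct points. Indeed, write $\mathbb P^4=\mathbb P(\mathbb C^6/\mathbb C)$, so that the hyperplanes are given by the equality of two coordinates. The line corresponds to six distinct, non-collinear points of an affine plane, and the intersections correspond to the directions they determine. If there were at most three directions, three of the points would be collinear, and a point off their line would give three further directions.

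So for one of the hyperplanes the intersection point is not focal, and $\Pi\mapsto[u]\in\mathbb P^3$ is dominant. By openness this remains true for general $p_i$ and $\kappa$. This completes the proof of Theorem 3.1. ∎

## 4. Curves in $\mathbb P^1\times\mathbb P^4$

Now take $k=3$, $V=(3^5)$ and $b_1=b_2=b_3=5$, with
$$(g,d,\deg D)=(14,7,3),\ (13,8,1),\ (13,9,0).$$
Then $C_0\subset\mathbb P^1\times\mathbb P^4$ and $\sigma=\mathbb P^1\times z$. The quadrics have bidegree $(1,2)$, and by Riemann–Roch there are at least $4$, $4$ and $3$ of them respectively.

Choose coordinates $x_0,\dots,x_3$ of $V'$ with $p_j(x_i)=\delta_{ij}$. A linear part has the form
$$m(t)x_0+\sum_{i=1}^3f_i(t-t_i)x_i,\qquad\deg m\le1.$$
As an alternating function of three quadrics,
$$u_1=\pm\, m(t_1)\wedge f_2\wedge f_3,\tag{5}$$
and cyclically.

Our test curves start from the comb $X$ formed by $\mathbb P^1\times\Gamma$ and the quartics $Z_j$ over $t_j$, with $z=\gamma_6$. It has genus $10$ and degree $6$. We add $d-6$ bridges and $\deg D$ chords. For general choices the result is an embedded nodal curve and a limit of curves $C_0$.

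The quadrics through $X$ are given by (4), and $f_j$ is the derivative of $Q_j$ along $Z_j$ at $z$. Restriction identifies $W_j$ with $H^0(\mathcal O_{Z_j}(2)(-\Gamma))$. Moreover $W_1$ cuts out the nodal curve $Z_2\cup Z_3$, because three general quadrics link a rational normal quartic to a second one meeting it transversally in six points.

Write $\ell_{ij}$ for a line joining general points of $Z_i$ and $Z_j$.

**Lemma 4.1.**

1. *Let $W'\subset W_1$ consist of the quadrics containing $\ell_{22}$, or of those containing $\ell_{23}$. The differential at $z$ maps $W'$ isomorphically onto $\langle x_0,x_1\rangle$.*
2. *Let $W''\subset W_2\oplus W_3$ consist of the quadrics containing $\ell_{12}$ and $\ell_{13}$. Then $(f_2,f_3):W''\to\mathbb C^2$ is an isomorphism. The same holds if $\ell_{13}$ is replaced by two general chords of $Z_1$.*

*Proof.* (1) Exactly one quadric in $W_1$ is singular at the node $z$. It does not contain the general line in question, since the quartics span $\mathbb P^4$.

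(2) Write $\ell_{12}=\langle a,b\rangle$ and $\ell_{13}=\langle a',b'\rangle$ with $a,a'\in Z_1$. The conditions $f_2=Q_2(b)=0$ and $f_3=Q_3(b')=0$ leave one quadric $Q_2$ and one quadric $Q_3$.

At $b$, the quadric $Q_2$ is transversal to $Z_2$, while $Q_3$ is smooth and contains $Z_2$. So every nonzero member of their pencil is smooth at $b$, and likewise at $b'$. For general $a$ and $a'$, the conditions $Q(a,b)=Q(a',b')=0$ are therefore independent on this pencil. This proves the first statement. The second follows because no nonzero quadric contains all chords of $Z_1$. ∎

**Theorem 4.2.** *$\mathcal H_{13,8}$ and $\mathcal H_{14,7}$ are unirational.*

*Proof.* For $(13,8)$ use the bridges $\ell_{12},\ell_{13}$. For $(14,7)$ use the bridge $\ell_{12}$ and two chords of $Z_1$. In both cases add a chord $\ell_{22}$, and specialize the bridges into the fibre over $t_1$.

The conditions on $F$ become $F(t_1)\in W''$ and $F(t_2)\supset\ell_{22}$. By Lemma 4.1 there are four solutions, and their linear parts are independent. If $f_2=f_3=0$, then $F(t_1)=0$. So $x_0$ is not a linear part.

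The same therefore holds for the general $C_0$. Its linear parts form a hyperplane with an equation $m(t^*)=\sum c_if_i$, for some $t^*\in\mathbb P^1$. By symmetry in the $p_i$, the point $t^*$ differs from all three $t_i$. Hence each $m(t_i)$ is independent of $f_1,f_2,f_3$ on this hyperplane, and the three forms (5) are linearly independent.

Every $3$-vector in a $4$-dimensional space is decomposable, so $u$ takes all values. Theorem 2.3 and Proposition 1.1 finish the proof. ∎

## 5. Curves with a triple point

In the last two cases we work with the Serre dual model, in which $\sigma$ is contracted. Suppose that $K_{C_1}-A-D$ is very ample. Together with $w$, it maps $C_1$ onto a curve $\bar C\subset\mathbb P^r$ whose only singularity is a point $z$, isomorphic to the union of the three coordinate axes in $\mathbb C^3$.

The sections of $\omega_{\bar C}(-1)$ are the two sections of $A$. Trivialized by $w$, they have residues $(r_1,r_2,r_3)$ at $z$, and these fill the plane $\sum r_i=0$.

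For a first order deformation of $\bar C$, let $\beta_{ij}$ be the displacement of the $j$-th axis in the direction $x_i$ at the origin. The versal deformation of the triple point has base $\mathbb C^3$ and smooth general fibre. Its tangent space has coordinates
$$\tau=(\beta_{12}-\beta_{13},\ \beta_{23}-\beta_{21},\ \beta_{31}-\beta_{32}).$$

**Lemma 5.1.** *Apply Lemma 2.1 to $\bar C$, with $\mathcal M=\omega_{\bar C}(-1)$. Suppose that near $z$ the scheme $T$ is a hypersurface in a smooth threefold, with equation*
$$f=a_1x_2x_3+a_2x_3x_1+a_3x_1x_2+\cdots,\qquad a_1a_2a_3\ne0.$$
*Then the resulting vectors $\tau$ fill the plane $\sum\tau_i/a_i=0$.*

*Proof.* The normal field contracts the form $dx_1dx_2dx_3/df$ to $\eta$. On the first axis $\eta=r_1dx_1/x_1+\cdots$, so at the origin the field is $r_1(a_2\partial_2-a_3\partial_3)$, up to a common factor. The other axes follow cyclically. Hence $\tau_1=-a_1(r_2+r_3)=a_1r_1$, and similarly $\tau_i=a_ir_i$. ∎

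### 5.1. Unirationality of $\mathcal H_{15,8}$

**Theorem 5.2.** *$\mathcal H_{15,8}$ is unirational.*

*Proof.* Take a general $(C_1;p_1,p_2,p_3,p)\in\mathcal H_{13,7,4}$ and put $D=p$. By the proof of Proposition 1.1, $C_1\subset\mathbb P^6$ has no trisecant line. Its projection from $p$ is thus a smooth curve of degree $16$ in $\mathbb P^5$, lying on the single quadric $Q_p$. By Riemann–Roch, quadrics cut a complete series on it.

It follows that $\bar C\subset\mathbb P^6$, which has degree $19$ and arithmetic genus $15$, lies on three quadrics $w\ell_a+q_a$, where the $\ell_a$ span the linear forms vanishing at the $p_i$. Near $z$ these cut out a smooth threefold. The fourth quadric $Q_p$ restricts to it with
$$(a_1:a_2:a_3)=\big(Q_p(p_2,p_3):Q_p(p_3,p_1):Q_p(p_1,p_2)\big).$$
These entries are nonzero. Their ratio varies with $p$: otherwise $Q_p(x,y)/Q_{p'}(x,y)$ would be constant on $C_1\times C_1$, and all the $Q_p$ would be proportional. Hence the planes of Lemma 5.1 sweep out a dense subset of $\mathbb C^3$ as $p$ varies.

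Lemma 2.1 gives a unirational family of curves $C_\varepsilon$. Apply Lemma 2.2 to the versal deformation space of the abstract curve $\bar C$, which is smooth of dimension $42$. The curves $\bar C$ have $35+3$ moduli, so our family contains smooth curves with at least $41$ moduli.

These curves carry a $g^1_8$. To see this, dualize $\iota+\varepsilon s$. The resulting map $\mathbb K\to\mathcal L$ has as its cone a line bundle of degree $9$ on $C_\varepsilon$, namely the quotient of $\mathcal H^0(\mathcal L)$ by one section. By (1), $\mathbb H^0(\mathcal L)$ has dimension $3$, so it induces a pencil on $C_\varepsilon$. The base locus is the support of the cokernel of $\mathbb H^0(\mathcal L)\otimes\mathcal O\to\mathcal H^0(\mathcal L)$. This does not depend on $\varepsilon$, and for $\varepsilon=0$ it contains $p$.

Removing the base point gives a unirational family of pencils of degree $8$ with $41=\dim\mathcal W^1_{15,8}$ moduli. ∎

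### 5.2. Unirationality of $\mathcal H_{13,9}$

**Theorem 5.3.** *$\mathcal W^4_{13,15}$ and $\mathcal H_{13,9}$ are unirational.*

*Proof.* Start from $\mathcal H_{11,8,3}$. We obtain $C_0\subset\mathbb P^1\times\mathbb P^4$ as in Section 4, and its image $\bar C\subset\mathbb P^4$ has degree $15$ and arithmetic genus $13$. We move it twice.

First move $C_0$ with its three quadrics, as in the proof of Theorem 2.3. Since $\mathcal O_{C_0}$ has direct image $\mathcal O_{\bar C}$ and no higher direct image, this induces a flat deformation of $\bar C$. Along $\sigma$, the $x_i$-component of the normal field is $cu_i/(t-t_i)$ plus a constant, and its value at $t_j$ is $\beta_{ij}$. So
$$\tau_i=c\,\kappa_iu_i,$$
where the $\kappa_i\ne0$ depend only on $t_1,t_2,t_3$.

We claim the following for the general $C_0$.

(a) $\bar C$ lies on exactly two cubics, and they satisfy the hypothesis of Lemma 5.1.

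(b) $\sum\kappa_iu_i/a_i\ne0$.

Granting this, the two cubics and the two sections of $\omega(-1)$ extend over the first family near $\varepsilon=0$, because their numbers are constant. We apply Lemma 2.1 to them for the second move. By Lemma 5.1 and (b), the two moves together give every direction $\tau\in\mathbb C^3$.

The curves $\bar C$ depend on $33+3$ parameters modulo $\mathrm{PGL}(5)$. By Lemma 2.2, applied to the Hilbert scheme, we obtain a unirational family of smooth nondegenerate curves of degree $15$ and genus $13$ with $39$ moduli. Their residual pencils therefore dominate $\mathcal W^1_{13,9}$, which has dimension $39$.

It suffices to prove (a) and (b) for a limit of curves $C_0$ which lies on exactly three quadrics. We use a general curve $X'=C_1'\cup\sigma$ of genus $10$ and degree $6$, with three general bridges attached to $C_1'$. These curves form an irreducible family, and $X'$ specializes to the comb $X$. The cubics depend only on $X'$ and the three lines, and not on the bridges chosen over the lines.

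*Proof of (a).* Specialize to $X$ with three general chords $\ell_1,\ell_2,\ell_3$ of $Z_2$. Choose a basis $G_1,G_2,G_3$ of $W_1$ such that $G_j\supset\ell_i$ exactly when $i\ne j$. The cubics through $Z_2\cup Z_3$ and the chords are $\sum G_jL_j$, where $L_j$ is a linear form vanishing on $\ell_j$.

On $Z_1$, after removing $\Gamma$, each $G_j$ becomes a binary quadric $q_j$ and the cubic becomes a binary sextic $\sum q_jL_j$. We show that this restriction is injective on the $6$-dimensional subspace where all $L_j(z)=0$.

For a quadric $G\supset Z_2$ write
$$G(Z_2(\lambda),Z_2(\lambda'))=(\lambda-\lambda')^2\,b_G(\lambda,\lambda').$$
This identifies the quadrics through $Z_2$ with the conics in $\operatorname{Sym}^2Z_2=\mathbb P^2$, and $G$ contains a chord exactly when $b_G$ vanishes at the corresponding point.

Let $\phi$ be the binary sextic defining $\Gamma\subset Z_2$. Let $Z_1$ tend to $Z_2$ along the normal field $\phi(\lambda)Z_2(\lambda_0)/(\lambda-\lambda_0)^2$. This is possible because $N_{Z_2}(-\Gamma)=\mathcal O^3$. Then $q_j$ tends to $b_{G_j}(\cdot,\lambda_0)$.

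We may choose the chords first, then the $G_j$, and obtain $Z_3$ by liaison. A conic through two general points has arbitrary restriction to a line, so the limits $q_j$ are general. If $m_j$ is the binary quadric defining the ends of $\ell_j$, then the $q_jm_j$ are three general quartics. They have no linear syzygy, which proves injectivity.

Our subspace thus maps onto the sextics vanishing at $z$. So $\sum G_jL_j\mapsto\sum L_j(z)G_j$ identifies the cubics through the whole curve with the pencil $\{f_1=0\}\subset W_1$. One member of this pencil is singular at $z$ and the others are smooth there, and the same holds for the cubics. The singular cubic has $a_1\ne0$, because $W_1$ cuts out the node of $Z_2\cup Z_3$. By symmetry, all $a_i$ are nonzero for general $X'$ and general lines.

*Proof of (b).* It is enough to show that the vectors $u$ span $\mathbb C^3$ as the bridges vary over three fixed general lines. Specialize to $X$ with the lines $\ell_{12}$, $\ell_{13}$ and $\ell_{23}=\langle y_2,y_3\rangle$, where $y_j\in Z_j$. Put the first two bridges in the fibre over $t_1$, and the third in the fibre over $t_2$.

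By Lemma 4.1 there are exactly three quadrics. They are $(t-t_1)W'$ and one further $F$, for which $F(t_1)\in W''$ and $Q_3(y_3)=0$. By (5), $u_1=0$, and $(u_2,u_3)$ is proportional to $(f_3(F),f_2(F))$ up to fixed nonzero factors.

If we put the third bridge over $t_3$ instead, the condition becomes $Q_2(y_2)=0$. As $y_3$ and $y_2$ tend to $z$, these two conditions tend to $f_3=0$ and $f_2=0$. So for general $y_2,y_3$ the two vectors $u$ span the plane $u_1=0$. Permuting the indices gives the other coordinate planes, and (b) follows. ∎
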